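\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\TV}{\mathsf{TV}}

\begin{document}

\title{The Maximum-Error Identification Capacity Region\\ of the Broadcast Channel}
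\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the identification (ID) capacity region of the general two-receiver discrete memoryless broadcast channel (BC) under the maximum-error criterion. The region is single-letter and equals Ahlswede's common-randomness inner bound, whose tightness was open even for degraded channels. The converse holds whenever the four error probabilities sum to less than one, and this threshold cannot be raised. The proof imposes a superposition structure on an arbitrary code. Inner layers that a receiver can decode are extracted one after another and are thinned by soft-covering, and the rest of the output distribution is shown to have a short description. It follows that the maximum-error region can be strictly smaller than the average-error region of Bracher and Lapidoth. The same argument gives the ID capacity of the Gelfand-Pinsker channel.
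\end{abstract}

\section{Introduction}

\subsection{Background}

\IEEEPARstart{I}{dentification} (ID) via channels was introduced by Ahlswede and Dueck~\cite{AD}. The receiver does not reconstruct the message, but only tests whether it equals one particular message of its choice. With a randomized encoder, the number of messages grows double-exponentially in the blocklength, and the best rate on this scale is the Shannon capacity. One way to achieve it is to establish common randomness (CR) and then send a short hash of the message, seeded by the CR~\cite{ADfb}. The strong converse is due to Han and Verd\'u~\cite{HV92}, who later derived it from soft-covering~\cite{Wyner,HV93}. Every output distribution is close to one induced by a small codebook, so there cannot be too many well-separated output distributions.

The study of ID over the broadcast channel (BC) began with Verboven and van der Meulen~\cite{VvdM}, whose bounds meet for deterministic channels. Bounds for degraded channels were given by Bilik and Steinberg~\cite{BS} and by Oohama~\cite{Oohama}. For the general BC, Ahlswede~\cite[Section 15]{Ahl} showed that the CR capacity region is achievable. He also argued that it is optimal when the error probabilities are required to decay polynomially in the blocklength, but Bracher and Lapidoth~\cite{BL} pointed out a gap in that converse (see also~\cite{RPD}). They solved a different problem, in which the errors of each receiver are averaged over the message of the other. For the original maximum-error criterion they left open whether the CR inner bound is tight, and noted that this is unknown also for degraded channels.

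The obstacle is the auxiliary random variable in the CR region. In a transmission converse it is built from a decoded message. An ID receiver decodes nothing, and soft-covering of the channel input yields only $I(X;Y)$ and $I(X;Z)$.

\subsection{Model and Contributions}

We consider an arbitrary two-receiver discrete memoryless (DM) BC with a randomized encoder, and prove that the CR inner bound is its maximum-error ID capacity region. The error probabilities need not vanish. It suffices that their sum be less than one.

Our proof has a parallel in the superposition scheme of Bunin \emph{et al.}~\cite{Bunin} for state-dependent wiretap channels, which builds on~\cite{GCP}. There, an inner layer is made decodable by one observer so as to exhaust what that observer can resolve. Soft-covering then determines the induced distribution, and a decodable redundancy index serves as a key. We use superposition soft-covering in the converse direction. From the input distribution of an arbitrary ID code we extract an inner layer that saturates one receiver, and we replace that layer by a random codebook. We then condition on a short block of outputs and repeat. Only the decodable indices contribute to the rate of the resulting multi-layer codebook, and their total rate obeys the single-letter CR bound.

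Each round loses some accuracy, and the main technical step is to restore it at an additive cost in description length. Several tools are borrowed for this purpose. The bound on large eigenvalues adapts the trace argument of Arora, Barak and Steurer~\cite{ABS}, with a reweighting in the spirit of Lewis~\cite{Lewis}. The choice of a noise level is a form of the pinning lemma~\cite{Montanari,RT}. The passage from entropy contraction to concentration iterates Marton's inequality~\cite{Marton}, in analogy with~\cite{OV}. Decompositions into concentrated measures appear in Austin's work~\cite{Austin}.

We draw two further conclusions. First, the maximum-error and average-error regions differ already for an erasure BC. Second, we obtain the ID capacity of a channel whose state is known non-causally to the encoder only. For that setting, with a distortion constraint, Steinberg and Merhav~\cite{SM} gave lower and upper bounds.

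\subsection{Organization}

Section~\ref{sec:setup} contains notation and definitions, and Section~\ref{sec:main} states the capacity theorem and the covering theorem behind it. Further capacity results appear in Section~\ref{sec:further}, and earlier work is compared in Section~\ref{sec:previous}. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:summary} concludes, and the remaining proofs are in the appendices.

\section{Preliminaries and Problem Set-Up}\label{sec:setup}

\subsection{Preliminaries}

All alphabets are finite and logarithms are natural. The set of probability mass functions (PMFs) on $\cX$ is $\cP(\cX)$, and sequences are written in boldface. For a channel $W$ and $\mu\in\cP(\cX^m)$, the output PMF of the memoryless extension of $W$ is $\mu W$. Relative entropy is denoted by $\KL$, and $\|P-Q\|_\TV=\frac12\|P-Q\|_1$.

\begin{definition}[Component]
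A PMF $\mu'$ is a component of $\mu$ of weight $w>0$ if $\mu\ge w\mu'$ pointwise. In that case $\KL(\mu'\|\mu)\le\log\frac1w$.
\end{definition}

\begin{definition}[Transport Distance]
For PMFs $P,Q$ on $\cA^m$, $\bar d(P,Q)$ is the least expected (unnormalized) Hamming distance $d_H$ over all couplings of $P$ and $Q$.
\end{definition}

The metric $\bar d$ is jointly convex, and $\bar d(P,Q)\le m\|P-Q\|_\TV$. We use three standard facts, in which $m\le n$. First, if $P$ is a product PMF, Marton's inequality~\cite{Marton} gives
\begin{equation}\label{eq:marton}
\bar d(Q,P)\le\sqrt{n\KL(Q\|P)/2}.
\end{equation}
Second, for $\zeta\in(0,\frac12]$, let $\mathsf N_\zeta$ be the channel that replaces each letter, with probability $\zeta$, by a uniform one. Then $-\log\mathsf N_\zeta(\mathbf a|\mathbf a')\le2\zeta n+d_H(\mathbf a,\mathbf a')\log\frac{|\cA|}{\zeta}$. Hence, with $\varphi(\zeta)\triangleq2\zeta+\zeta\log\frac{|\cA|}\zeta$, the bound $\EE\, d_H(\mathbf A,\mathbf A')\le\zeta n$ implies
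\begin{equation}\label{eq:fano}
H(\mathbf A|\mathbf A')\le n\varphi(\zeta),\qquad \KL(p_{\mathbf A}\|p_{\mathbf A'}\mathsf N_\zeta)\le n\varphi(\zeta).
\end{equation}
Third, since $\log u\le u$,
\begin{equation}\label{eq:plus}
\EE_P\big[\log(P/Q)\big]^+\le\KL(P\|Q)+1.
\end{equation}

\subsection{Problem Setup}

Fix a DM-BC $W_{Y,Z|X}$ with marginal channels $W_Y$ and $W_Z$.

\begin{definition}[Code]
An $(n,N_Y,N_Z)$-ID code consists of PMFs $q_{a,b}\in\cP(\cX^n)$ and sets $\mathcal D_a\subseteq\mathcal Y^n$ and $\mathcal E_b\subseteq\cZ^n$, for $a\in[1:N_Y]$ and $b\in[1:N_Z]$.
\end{definition}

\begin{definition}[Error Probabilities]
Let $\boldsymbol\lambda=(\lambda_1,\lambda_2,\lambda_3,\lambda_4)\in(0,1)^4$. The code has maximum errors at most $\boldsymbol\lambda$ if, for all $a,b$, all $a'\ne a$ and all $b'\ne b$,
\begin{align*}
(q_{a,b}W_Y)(\mathcal D_a^c)&\le\lambda_1,&(q_{a,b}W_Y)(\mathcal D_{a'})&\le\lambda_2,\\
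(q_{a,b}W_Z)(\mathcal E_b^c)&\le\lambda_3,&(q_{a,b}W_Z)(\mathcal E_{b'})&\le\lambda_4.
\end{align*}
\end{definition}

\begin{definition}[Achievability and Capacity]
A pair $(R_Y,R_Z)\in\mathbb R_+^2$ is $\boldsymbol\lambda$-achievable if, for every $\epsilon>0$ and all large $n$, there is a code with maximum errors at most $\boldsymbol\lambda$ and
\[
N_Y\ge\big\lfloor\exp\big(e^{n(R_Y-\epsilon)}\big)\big\rfloor,\qquad N_Z\ge\big\lfloor\exp\big(e^{n(R_Z-\epsilon)}\big)\big\rfloor.
\]
The set of such pairs is $\mathcal C(\boldsymbol\lambda)$. The maximum-error ID capacity region is $\mathcal C_{\mathsf{ID}}\triangleq\bigcap_{\boldsymbol\lambda}\mathcal C(\boldsymbol\lambda)$.
\end{definition}

\section{Main Result}\label{sec:main}

Let $\cR_Y$ be the set of $(R_Y,R_Z)\in\mathbb R_+^2$ that satisfy
\begin{subequations}\label{eq:region}
\begin{align}
R_Z&\le I(U;Z),\\
R_Y&\le I(U;Z)+I(X;Y|U),\\
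R_Y&\le I(X;Y)
\end{align}
\end{subequations}
under $p_{U,X}W_{Y,Z|X}$, for some $p_{U,X}$. By the support lemma one may take $|\mathcal U|\le|\cX|+1$. Define $\cR_Z$ by exchanging the roles of the two receivers.

\begin{theorem}[ID Capacity Region]\label{thm:main}
For every DM-BC and every $\boldsymbol\lambda$ with $\lambda_1+\lambda_2+\lambda_3+\lambda_4<1$,
\[
\mathcal C(\boldsymbol\lambda)=\mathcal C_{\mathsf{ID}}=\cR_Y\cap\cR_Z.
\]
\end{theorem}

The proof is in Section~\ref{sec:proof1}. Its direct part is Ahlswede's and is recalled for completeness. The converse rests on the next theorem, proved in Section~\ref{sec:proof2}.

\begin{theorem}[Covering of Output Distributions]\label{thm:cover}
Let $\cK\subseteq\cP(\cX)$ be compact and $r_Y,r_Z\in\mathbb R$. Suppose that no $p_{U,X}$ with $p_X\in\cK$ satisfies both
\begin{equation}\label{eq:hyp}
I(U;Z)\ge r_Z\quad\text{and}\quad I(U;Z)+I(X;Y|U)\ge r_Y.
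\end{equation}
Then for all $\epsilon,\beta\in(0,1)$ and all large $n$ there is a family $\cF\subseteq\cP(\cZ^n)$, with $|\cF|\le\exp\big(e^{n(r_Z+\epsilon)}\big)$, that has the following property. Let $\mu\in\cP(\cX^n)$ be supported on one type class, whose type lies in $\cK$, and let $I_\mu(\bX;\bY)\ge nr_Y$. Then $\mu$ has a component $\mu'$ of weight $n^{-3}$ such that $\|\mu'W_Z-\rho\|_\TV\le\beta$ for some $\rho\in\cF$.
\end{theorem}

\begin{remark}[Interpretation of Theorem~\ref{thm:main}]
Let $R_Y\ge R_Z$. The encoder sends a uniformly chosen codeword of a superposition codebook. Receiver $Z$ uses the inner index as its hash seed, and receiver $Y$ uses both indices. The inner index therefore counts toward both rates. Since this scheme only generates CR and hashes with it, Theorem~\ref{thm:main} says that the CR inner bound is tight.
\end{remark}

\begin{remark}[Interpretation of Theorem~\ref{thm:cover}]
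Ordinary soft-covering describes $\mu W_Z$ with about $e^{nI(X;Z)}$ nats. Theorem~\ref{thm:cover} says that an input carrying much information to $Y$ leaves less freedom at $Z$. The exponent drops to the largest $I(U;Z)$ compatible with that information.
\end{remark}

\section{Further Capacity Results}\label{sec:further}

The condition on $\boldsymbol\lambda$ in Theorem~\ref{thm:main} is sharp. Let $C_Y$ and $C_Z$ be the Shannon capacities of $W_Y$ and $W_Z$.

\begin{proposition}[Large Error Probabilities]\label{prop:large}
If $\lambda_1+\lambda_2<1$, $\lambda_3+\lambda_4<1$ and $\lambda_1+\lambda_2+\lambda_3+\lambda_4>1$, then $\mathcal C(\boldsymbol\lambda)=[0,C_Y]\times[0,C_Z]$.
\end{proposition}

Next, consider a single-receiver channel $W_{Z|S,X}$ with an i.i.d.\ state $\mathbf S\sim W_S^n$ known non-causally to the encoder~\cite{GP}. An ID code now assigns to each message a conditional PMF of $\bX$ given $\mathbf S$. Its two error probabilities and its rate are defined as before.

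\begin{corollary}[Gelfand-Pinsker Channel]\label{cor:gp}
Suppose that the transmission capacity of this channel is positive. For all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$, its ID capacity is
\[
C^*\triangleq\max_{p_{U,X|S}:\ I(U;Z)\ge I(U;S)}I(U;Z).
\]
\end{corollary}

Thus the key rate that~\cite[Theorem 1]{Bunin} provides in the absence of an eavesdropper is exactly the ID capacity. Both results are proved in Appendix~\ref{app:further}.

\section{Previous Results as Special Cases}\label{sec:previous}

\subsection{Single-Receiver and Deterministic Channels}

If $Z$ is constant, Theorem~\ref{thm:main} with small $\lambda_3,\lambda_4$ gives the ID capacity $C_Y$ whenever $\lambda_1+\lambda_2<1$, as in~\cite{AD,HV92}. If $Y$ and $Z$ are functions of $X$, take $U=Z$ in $\cR_Y$ and $U=Y$ in $\cR_Z$. The region becomes the union over $p_X$ of $[0,H(Y)]\times[0,H(Z)]$. This is the case settled in~\cite{VvdM}.

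\subsection{Degraded Channels}

Suppose that $I(X;Y)\ge I(X;Z)$ for all $p_X$, as holds for the degraded channels of~\cite{BS,Oohama}. Taking $U=X$ in $\cR_Z$ shows that $\cR_Y\subseteq\cR_Z$. Hence $\mathcal C_{\mathsf{ID}}=\cR_Y$.

\subsection{The Average-Error Criterion}

The average-error region of~\cite{BL} is the union over $p_X$ of $[0,I(X;Y)]\times[0,I(X;Z)]$. It is an outer bound on $\mathcal C_{\mathsf{ID}}$, and Theorem~\ref{thm:main} shows that it can be loose. Let $Y=X$ be binary, and let $Z$ be $X$ erased with probability $\varepsilon\in(0,1)$. Then $I(U;Z)=(1-\varepsilon)I(U;X)$, and in bits
\[
\mathcal C_{\mathsf{ID}}=\Big\{(R_Y,R_Z)\in\mathbb R_+^2:\ R_Z\le1-\varepsilon,\ \ R_Y+\tfrac{\varepsilon}{1-\varepsilon}R_Z\le1\Big\}.
\]
The average-error region is the whole rectangle $[0,1]\times[0,1-\varepsilon]$. At $R_Y=1$, it allows $R_Z=1-\varepsilon$, whereas the maximum-error criterion forces $R_Z=0$.

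\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

We need a soft-covering lemma in which the output given a codeword need not be a product PMF. A PMF $P$ on $m\le n$ letters is called \emph{$K$-concentrated} if
\begin{equation}\label{eq:T}
\bar d(Q,P)\le K\sqrt{2n\KL(Q\|P)}\quad\text{for all }Q.
\end{equation}
By \eqref{eq:marton}, product PMFs are $1$-concentrated.

\begin{lemma}[Soft-Covering]\label{lem:scl}
For each alphabet and each $K\ge1$ there is a sequence $\epsilon_n\to0$ with the following property. Let $\{P_v\}$ be finitely many $K$-concentrated PMFs such that $\KL(P_v\|P)\le a$ for a common PMF $P$. Then every mixture of the $P_v$ is within total variation $\epsilon_n$ of a uniform mixture of $\lceil e^{a+n^{3/4}}\rceil$ of them, with repetitions allowed.
\end{lemma}

The proof is in Appendix~\ref{app:short}.

\textbf{Direct Part:} By symmetry, take $(R_Y,R_Z)\in\cR_Y$ with $R_Y\ge R_Z$. Set $R_0=\min\{I(U;Z),R_Y\}\ge R_Z$ and $R_1=R_Y-R_0$. Then $R_0\le I(U;Z)$, $R_1\le I(X;Y|U)$ and $R_0+R_1\le I(X;Y)$. Superposition coding~\cite{KM} therefore conveys, with vanishing average error, a uniform index of rate arbitrarily close to $R_0$ to both receivers and one of rate arbitrarily close to $R_1$ to receiver $Y$. Each receiver takes what it decodes as its seed.

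For a seed set of size $T$ and an integer $k$, Hoeffding's inequality and the union bound give $\lfloor e^{T/k^2}\rfloor$ maps from seeds to $[1:k]$, any two of which agree on at most $2T/k$ seeds. As in~\cite{ADfb}, assign one map to each message. The encoder sends each receiver the value of the relevant map at its seed, using $O(\sqrt n)$ further channel uses. A message is accepted if its value matches. A receiver of rate zero has one message and needs no such value. All errors are at most $2/k+o(1)$, so $\cR_Y\cap\cR_Z\subseteq\mathcal C_{\mathsf{ID}}$.

\textbf{Two Covering Families:} For the converse, it suffices by symmetry to show that $(R_Y,R_Z)\in\mathbb R_+^2\setminus\cR_Y$ is not $\boldsymbol\lambda$-achievable. By compactness there is $\epsilon\in(0,1)$ such that $(r_Y,r_Z)=(R_Y-4\epsilon,R_Z-4\epsilon)$ violates \eqref{eq:region} for every $p_{U,X}$. Set $\beta=(1-\sum_i\lambda_i)/5$. Theorem~\ref{thm:cover} applies with $\cK=\{p_X:I(X;Y)\ge r_Y\}$, and yields a family $\cF_Z$.

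If $r_Y>0$, let $\cF_Y$ consist of all uniform mixtures of $\lceil e^{nr_Y+1+n^{3/4}}\rceil$ PMFs of the form $W_Y^n(\cdot|\bx)$. Otherwise let $\cF_Y$ be empty. For large $n$, $|\cF_Y|\le\exp(e^{n(r_Y+\epsilon)})$.

Let $\mu$ be supported on one type class. We claim that $\mu$ has a component $\mu'$ of weight $n^{-3}$ of one of two kinds.
\begin{itemize}
\item Suppose that $I_\mu(\bX;\bY)<nr_Y$, so that $r_Y>0$. By Markov's inequality, the set of $\bx$ with $\KL(W_Y^n(\cdot|\bx)\|\mu W_Y)\le nr_Y+1$ has probability at least $1/(nr_Y+1)$. Let $\mu'$ be $\mu$ conditioned on this set. By Lemma~\ref{lem:scl}, $\mu'W_Y$ is within total variation $\beta$ of a member of $\cF_Y$. We call $\mu'$ a \emph{$Y$-piece}.
\item Suppose that $I_\mu(\bX;\bY)\ge nr_Y$. Then the type lies in $\cK$, and taking $U$ constant in \eqref{eq:hyp} shows that $r_Z>0$. Theorem~\ref{thm:cover} gives $\mu'$ with $\mu'W_Z$ within total variation $\beta$ of a member of $\cF_Z$. We call $\mu'$ a \emph{$Z$-piece}.
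\end{itemize}

\textbf{Splitting the Encoder:} Fix a code with maximum errors at most $\boldsymbol\lambda$, and let $w=\beta(n+1)^{-|\cX|}n^{-3}$. Start from $q_{a,b}$. As long as the remaining measure has mass at least $\beta$, normalize its restriction to its heaviest type class, find a piece $\mu'$ of that PMF, and subtract $w\mu'$. The remainder stays nonnegative, and the process stops within $1/w$ steps.

Let $m_Y$ and $m_Z$ be the total masses of the $Y$-pieces and the $Z$-pieces. Since $m_Y+m_Z>1-\beta$, either $m_Y>\lambda_1+\lambda_2+2\beta$ or $m_Z>\lambda_3+\lambda_4+2\beta$. Call $(a,b)$ \emph{$Y$-heavy} in the first case and \emph{$Z$-heavy} in the second.

\textbf{Counting:} The \emph{$Y$-signature} of $(a,b)$ is the list of members of $\cF_Y$ that approximate its $Y$-pieces. If $(a,b)$ and $(a',b)$ are $Y$-heavy and have the same $Y$-signature, then
\[
\|q_{a,b}W_Y-q_{a',b}W_Y\|_\TV\le2\beta+1-m_Y<1-\lambda_1-\lambda_2 .
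\]
Evaluating both PMFs on $\mathcal D_a$ shows that $a=a'$. If $r_Y\le0$, there are no $Y$-heavy pairs. Otherwise, for each $b$ their number is at most
\[
(|\cF_Y|+1)^{1/w}\le\exp\big(e^{n(R_Y-2\epsilon)}\big).
\]
Hence, if $N_Y\ge\lfloor\exp(e^{n(R_Y-\epsilon)})\rfloor$, the fraction of $Y$-heavy pairs tends to zero. The same holds for $Z$-heavy pairs if $N_Z\ge\lfloor\exp(e^{n(R_Z-\epsilon)})\rfloor$. Every pair is heavy for some receiver, so for large $n$ both size conditions cannot hold. This proves the converse.

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:proof2}

Throughout, input PMFs live on $\cX^m$ with $0\le m\le n$. The thresholds implicit in ``large $n$'' may depend on the channel and the fixed constants. They never depend on $m$, on the input PMF, or on the parameters $s$ and $\Lambda$ below.

For any alphabet $\cA$, rounding probabilities to multiples of $1/(n|\cA|^n)$ covers $\cP(\cA^m)$ to total variation $1/n$ with at most
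\begin{equation}\label{eq:trivial}
\exp\big(O(n)|\cA|^n\big)
\end{equation}
PMFs. We may therefore assume that $r_Z<\log|\cZ|$. We may also assume that $r_Z>0$, since otherwise taking $U$ constant shows that no $\mu$ qualifies.

\textbf{Linearization:} Fix $p\in\cK$. The pairs $\big(I(U;Z)+I(X;Y|U),I(U;Z)\big)$ with $p_X=p$ form a compact convex set that misses $[r_Y,\infty)\times[r_Z,\infty)$. Strict separation, followed by a small perturbation of the normal vector, gives $\theta>0$ with
\[
\max_{p_{U|X}}\big[(1+\theta)I(U;Z)+\theta I(X;Y|U)\big]<r_Z+\theta r_Y.
\]
The left side is $(1+\theta)H_p(Z)$ plus the upper concave envelope, at $p$, of the continuous function $p'\mapsto\theta I_{p'}(X;Y)-(1+\theta)H_{p'}(Z)$. This envelope is the infimum of the affine majorants. So there is $c:\cX\to\mathbb R$ with
\begin{subequations}
\begin{align}
\EE_{p'}c(X)+(1+\theta)H_{p'}(Z)-\theta I_{p'}(X;Y)&\ge0\quad\text{for all }p'\in\cP(\cX),\label{eq:c1}\\
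\EE_{p}c(X)+(1+\theta)H_p(Z)-\theta r_Y&<r_Z.\label{eq:c2}
\end{align}
\end{subequations}
Condition \eqref{eq:c2} is open in $p$, so finitely many pairs $(\theta,c)$ serve all of $\cK$. It suffices to construct $\cF$ for one pair and the types that satisfy \eqref{eq:c2}, and then take a union.

\textbf{The Gap Functional:} Let $\cO$ be the disjoint union of $\cZ$ and $\cX$. From here on, $\mathsf N_\zeta$ and $\varphi$ refer to $\cO$. Fix $\delta>0$ with $\delta\le\log(|\cO|/|\cZ|)$ and $(10+\log|\cX|)\delta<\epsilon$. For a channel $W$ from $\cX$ to $\cO$, with output $\bO$, and for $\mu\in\cP(\cX^m)$, define
\begin{equation}\label{eq:gap}
G(\mu)\triangleq\sum_{i=1}^m\EE_\mu\big[c(X_i)+\delta\big]+(1+\theta)H_\mu(\bO)-\theta I_\mu(\bX;\bY).
\end{equation}
Call $W$ \emph{admissible} if $G\ge0$ for $m=1$.

Two operations on $\mu$ are used. \emph{Pinning} conditions on the outputs $\bo$ of an initial block of coordinates, and gives the conditional PMF $\mu_\bo$ of the remaining inputs. A \emph{decomposition} $\mu=\sum_vp(v)\mu_v$ defines an inner layer $V$, and all channel outputs are generated from $\bX$ alone.

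\begin{lemma}[Properties of the Gap]\label{lem:gap}
Let $W$ be admissible. Under pinning, $G(\mu)\ge\EE\,G(\mu_\bo)$. In particular, $G\ge0$. Under a decomposition,
\[
G(\mu)\ge\EE\,G(\mu_V)+I(V;\bO)-\theta I(V;\bX|\bO).
\]
\end{lemma}

\begin{IEEEproof}
It suffices to pin one coordinate at a time. With $T=Y_2^m$, we have $I(\bX;\bY)=I(X_2^m;T|O_1)+I(O_1;T)+I(X_1;Y_1|T)$. Therefore
\[
G(\mu)-\EE\,G(\mu_{O_1})=\EE\,G(p_{X_1|T})+I(O_1;T)\ge0 .
\]
Pinning all coordinates gives $G\ge0$. For a decomposition, $G(\mu)-\EE\,G(\mu_V)=(1+\theta)I(V;\bO)-\theta I(V;\bY)$, and $I(V;\bY)\le I(V;\bX)=I(V;\bO)+I(V;\bX|\bO)$.
\end{IEEEproof}

Call $\mu$ \emph{$s$-tame} for $W$ if every joint PMF $Q_{U,\bX}$ satisfies
\begin{equation}\label{eq:tame}
(1+\theta)I_Q(U;\bO)\le s+\theta\,\KL(Q_{\bX|U}\|\mu|Q_U).
\end{equation}
Informally, no more than $s$ nats of CR can be shared through $W$ with inputs distributed as $\mu$. A component of weight $w$ of an $s$-tame PMF is $(s+\theta\log\frac1w)$-tame. Set $w_0\triangleq\delta/(2\log|\cO|+2\delta)$.

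\begin{lemma}[Tame Component]\label{lem:tame}
Let $W$ be admissible, $n$ large and $G(\mu)\le s\le n\log|\cO|$. Then $\mu$ has a component $\mu^\circ$ of weight $w_0$ that is $(s+2\delta n)$-tame and satisfies $G(\mu^\circ)\le s+2\delta n$.
\end{lemma}

\textbf{Inner Layer:} For $K>1$, call $\mu$ \emph{$K$-contracting} for $W$ if $\KL(\rho W\|\mu W)\le(1-\frac1K)\KL(\rho\|\mu)$ for all $\rho$. The next lemma provides a nearly decodable inner layer, given which nothing further is decodable.

\begin{lemma}[Saturating Inner Layer]\label{lem:inner}
Every $\mu$ has a finite decomposition into $K$-contracting PMFs with $I(V;\bX|\bO)\le I(V;\bX)/K$. Moreover, if $\mu$ is $K$-contracting, then $\mu W$ is $K$-concentrated.
\end{lemma}

Lemmas~\ref{lem:tame} and~\ref{lem:inner} are proved in Appendix~\ref{app:short}.

\textbf{Refinement:} Let $W^{[\nu]}$ be the channel that outputs its input, marked by a new flag, with probability $\nu$, and otherwise acts as $W$. A coarse description of the output of $W^{[\nu]}$ can be upgraded to a fine description of the output of $W$.

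\begin{lemma}[Refinement]\label{lem:refine}
For each $\beta'\in(0,1)$ there is $\gamma(\beta')>0$, depending only on $\beta',\delta,\theta$ and $|\cO|$, such that the following holds for every $W$, every $\nu\in(0,\frac12]$ and all large $n$. Let $s\ge0$, and let $\mathcal M$ be a set of $s$-tame PMFs on $\cX^m$. Suppose that one PMF $\rho$ satisfies
\[
\KL(\mu W^{[\nu]}\|\rho)\le\gamma(\beta')\,\nu n\quad\text{for all }\mu\in\mathcal M.
\]
Then $\mathcal M$ can be partitioned into at most $\exp(e^{s+\delta n})$ classes, such that $\|\mu W-\tilde\mu W\|_\TV\le\beta'$ whenever $\mu$ and $\tilde\mu$ are in the same class.
\end{lemma}

The proof is in Appendix~\ref{app:refine}. It is essential below that $\gamma(\beta')$ depends on neither $\nu$ nor $W$.

\textbf{Constants and Enhanced Channels:} Let $\gamma=\gamma(\frac12)$. Choose, in this order,
\begin{enumerate}
\item a positive integer $J\ge4\log|\cO|\log|\cX|/(w_0\gamma\delta)$;
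\item $\nu>0$ with $J\nu\le\frac12$ and $(1+\theta)\varphi(J\nu)\le\delta$;
\item $B=4\log|\cO|/(w_0\gamma\nu)$ and $K=1+(\theta+B)/\delta$;
\item $\zeta\in(0,\frac12]$ with $\varphi(\zeta)\le w_0\gamma\nu/4$;
\item $L=\lceil8K^2\log|\cO|/\zeta^2\rceil$ and $\ell=\lceil n/L\rceil$.
\end{enumerate}

Let $\bE_1,\dots,\bE_{J+1}$ be outputs of independent erasure channels, each of which reveals every $X_i$ with probability $\nu$. For $j\in[0:J]$, let $O^{(j)}_i=X_i\in\cO$ if one of $\bE_1,\dots,\bE_j$ reveals $X_i$, and let $O^{(j)}_i=Z_i$ otherwise. This defines a DM channel $W_j$. Thus $W_0=W_Z$, and up to relabeling $W_j=W_0^{[\tau_j]}$, where $\tau_j=1-(1-\nu)^j\le J\nu$.

The sequence $\bO^{(j)}$ is a sufficient statistic: $(\bZ,\bE_1,\dots,\bE_j)$ can be generated from it by a channel that does not depend on $\bX$. Write $G_j$ for \eqref{eq:gap} with $W=W_j$. By \eqref{eq:fano}, applied with $m$ in place of $n$,
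\begin{equation}\label{eq:Gj}
|G_j(\mu)-G_0(\mu)|\le\delta m .
\end{equation}
Together with \eqref{eq:c1}, this shows that every $W_j$ is admissible.

For $j\in[1:J]$ define $\Delta_j(\mu)\triangleq I(\bE_j;\bE_{j+1}|\bO^{(j-1)})$. By sufficiency and the exchangeability of the $\bE_j$,
\begin{equation}\label{eq:level}
\sum_{j=1}^J\Delta_j(\mu)=\sum_{j=1}^JI(\bE_j;\bE_{J+1}|\bZ,\bE_1,\dots,\bE_{j-1})\le I(\bX;\bE_{J+1})\le\nu n\log|\cX|.
\end{equation}

\begin{lemma}[Extrapolation]\label{lem:extra}
For each $j\in[1:J]$ and $\rho\in\cP(\cO^m)$ there is a PMF $\rho^+$ such that, for all $\mu$,
\[
\KL(\mu W_j^{[\nu]}\|\rho^+)\le2\KL(\mu W_j\|\rho)+\Delta_j(\mu).
\]
\end{lemma}

\begin{IEEEproof}
Pass $\rho$ through the channel that generates $(\bO^{(j-1)},\bE_j)$ from $\bO^{(j)}$, and call the result $r(\bo,\mathbf e)$. Set $r^+(\bo,\mathbf e,\mathbf e')=r(\bo,\mathbf e)r(\mathbf e'|\bo)$. The divergence of the PMF of $(\bO^{(j-1)},\bE_j,\bE_{j+1})$ from $r^+$ equals
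\[
\KL(p_{\bO^{(j-1)},\bE_j}\|r)+\Delta_j(\mu)+\KL\big(p_{\bE_j|\bO^{(j-1)}}\big\|r(\cdot|\cdot)\big|p_{\bO^{(j-1)}}\big).
\]
The last term is at most the first, which is at most $\KL(\mu W_j\|\rho)$. The output of $W_j^{[\nu]}$ is a fixed function of the triple, so we take $\rho^+$ to be the image of $r^+$.
\end{IEEEproof}

\textbf{Potential:} Until the last step of the proof, fix $j\in[1:J]$ and let $W=W_j$ and $\bO=\bO^{(j)}$. Define
\[
\Phi(\mu)\triangleq G_j(\mu)+B\Delta_j(\mu)+\delta H_\mu(\bX).
\]
All three terms are nonnegative. None of them increases on average under pinning. For $\Delta_j$ this follows from the chain rule, since pinning is equivalent to conditioning on $(\bO^{(j-1)},\bE_j)$ within the block. Hence
\begin{equation}\label{eq:P1}
\EE\,\Phi(\mu_\bo)\le\Phi(\mu).
\end{equation}
Under a decomposition,
\[
\EE\,\Delta_j(\mu_V)\le I(V,\bE_j;\bE_{j+1}|\bO^{(j-1)})\le\Delta_j(\mu)+I(V;\bX|\bO).
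\]
The decomposition of Lemma~\ref{lem:inner} has $(\theta+B)I(V;\bX|\bO)\le\delta I(V;\bX)$. With Lemma~\ref{lem:gap}, it therefore satisfies
\begin{equation}\label{eq:P2}
I(V;\bO)+\EE\,\Phi(\mu_V)\le\Phi(\mu).
\end{equation}

\textbf{Superposition Codebook:} For $\Lambda\ge1$, let $\mathsf{Cov}(m,\Lambda)$ denote the following statement.
\begin{quote}
For every integer $s\ge0$, the outputs $\mu W$ of all $K$-contracting $\mu\in\cP(\cX^m)$ with $\Phi(\mu)\le s$ can be covered by at most $\exp(\Lambda e^s)$ balls of $\bar d$-radius $n^{2/3}$.
\end{quote}
The next lemma adds one codebook layer. The one after it adds a block of coordinates.

\begin{lemma}[Adding a Layer]\label{lem:layer}
Let $n$ be large and assume $\mathsf{Cov}(m,\Lambda)$. For every integer $s\ge0$ there is a list of at most $\exp(\Lambda e^{s+2n^{3/4}})$ PMFs on $\cO^m$ with the following property. Every $\mu\in\cP(\cX^m)$ with $\Phi(\mu)\le s$ has a component $\mu'$ of weight $(s+2)^{-2}$ such that $\mu'W$ is within $\bar d$-distance $\epsilon_nn+n^{2/3}$ of a member of the list.
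\end{lemma}

\begin{IEEEproof}
Decompose $\mu$ by Lemma~\ref{lem:inner} and let $A_v=\KL(\mu_vW\|\mu W)$. By \eqref{eq:P2} and Markov's inequality, $A_V+\Phi(\mu_V)\le s+1$ with probability at least $1/(s+1)$. So for some $a\in[0:s+1]$, the event
\[
\{A_V\le a,\ \Phi(\mu_V)\le s+2-a\}
\]
has probability at least $(s+2)^{-2}$. Let $\mu'$ be the PMF of $\bX$ given this event.

By Lemmas~\ref{lem:scl} and~\ref{lem:inner}, $\mu'W$ is within total variation $\epsilon_n$ of a uniform mixture of $\lceil e^{a+n^{3/4}}\rceil$ PMFs $\mu_vW$ with $v$ in the event. Replace each of them by the center of its ball in the cover for $s+2-a$. By convexity, this moves the mixture by at most $n^{2/3}$ in $\bar d$. The number of possible results is at most
\[
\sum_{a=0}^{s+1}\exp\Big(\lceil e^{a+n^{3/4}}\rceil\Lambda e^{s+2-a}\Big)\le\exp\big(\Lambda e^{s+2n^{3/4}}\big).
\]
\end{IEEEproof}

\begin{lemma}[Adding a Block]\label{lem:block}
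Let $n$ be large and $m'\le m\le\min\{n,m'+\ell\}$. Then $\mathsf{Cov}(m',\Lambda)$ implies $\mathsf{Cov}\big(m,e^{3n^{3/4}}\Lambda+e^{3\delta n}\big)$.
\end{lemma}

\begin{IEEEproof}
For $s>n\log|\cO|$ use \eqref{eq:trivial}. Let $s\le n\log|\cO|$, and let $\mu\in\cP(\cX^m)$ be $K$-contracting with $\Phi(\mu)\le s$.

\emph{1) Coarse description from one pinned value.} Pin the first $m-m'$ coordinates. By \eqref{eq:P1} and Markov's inequality, some $\bo$ of probability at least $|\cO|^{-\ell}/(s+1)$ has $\Phi(\mu_\bo)\le s+1$. Lemma~\ref{lem:layer} gives a component $\mu'$ of $\mu_\bo$ of weight $(s+3)^{-2}$, and a list member $\rho'$ with $\bar d(\mu'W,\rho')=o(n)$.

Let $1_\bo$ be the point mass at $\bo$. Then $1_\bo\times\mu'W$ is a component of $\mu W$ of weight $|\cO|^{-\ell}(s+3)^{-3}$. Since $\mu W$ is $K$-concentrated,
\[
\bar d(\mu W,1_\bo\times\rho')\le K\sqrt{2n\big(\ell\log|\cO|+3\log(s+3)\big)}+o(n)\le\tfrac12\zeta n+o(n)\le\zeta n .
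\]
Group the PMFs $\mu$ according to $(\bo,\rho')$. The number of groups is at most
\[
|\cO|^\ell\exp\big(\Lambda e^{s+1+2n^{3/4}}\big)\le\exp\big(\Lambda e^{s+3n^{3/4}}\big).
\]

\emph{2) Extrapolation.} Fix a group and let $\rho=(1_\bo\times\rho')\mathsf N_\zeta$. By \eqref{eq:fano}, each member has $\KL(\mu W\|\rho)\le n\varphi(\zeta)$. It also has $\Delta_j(\mu)\le s/B\le w_0\gamma\nu n/4$. Lemma~\ref{lem:extra} thus gives $\KL(\mu W^{[\nu]}\|\rho^+)\le\frac34w_0\gamma\nu n$. Let $\mu^\circ$ be the component from Lemma~\ref{lem:tame}. By \eqref{eq:plus},
\[
\KL(\mu^\circ W^{[\nu]}\|\rho^+)\le\log\frac1{w_0}+\frac{\KL(\mu W^{[\nu]}\|\rho^+)+1}{w_0}\le\gamma\nu n .
\]

\emph{3) Refinement.} The PMFs $\mu^\circ$ are $(s+2\delta n)$-tame. Lemma~\ref{lem:refine} splits the group into at most $\exp(e^{s+3\delta n})$ classes, within which $\|\mu^\circ W-\tilde\mu^\circ W\|_\TV\le\frac12$. Two such outputs share a component of weight $\frac12$. Hence $\mu W$ and $\tilde\mu W$ share a component of weight $w_0/2$, and \eqref{eq:T} gives
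\[
\bar d(\mu W,\tilde\mu W)\le2K\sqrt{2n\log(2/w_0)}\le n^{2/3}.
\]
Each class is therefore covered by one ball. Multiplying the two counts proves the lemma.
\end{IEEEproof}

The statement $\mathsf{Cov}(0,1)$ is trivial. At most $L$ applications of Lemma~\ref{lem:block} give, for large $n$ and every $j\in[1:J]$,
\begin{equation}\label{eq:final}
\mathsf{Cov}\big(n,e^{4\delta n}\big).
\end{equation}

\textbf{Extraction of the Family:} Let $\mu$ be as in Theorem~\ref{thm:cover}, with a type $p$ that satisfies \eqref{eq:c2}. Since $H_\mu(\bZ)\le nH_p(Z)$,
\[
G_0(\mu)\le s_0\triangleq n(r_Z+\delta)\le n\log|\cO|.
\]
Apply Lemma~\ref{lem:tame} with $W_0$ to obtain $\mu^\circ$. By \eqref{eq:level} and the choice of $J$, some $j$ has $B\Delta_j(\mu^\circ)\le\delta n$. For this $j$, \eqref{eq:Gj} gives
\[
\Phi(\mu^\circ)\le s_1\triangleq\big\lceil s_0+(4+\log|\cX|)\delta n\big\rceil.
\]
By \eqref{eq:final} and Lemma~\ref{lem:layer}, $\mu^\circ$ has a component $\mu'$ of weight $(s_1+2)^{-2}$ with $\bar d(\mu'W_j,\rho')=o(n)$. Here $\rho'$ belongs to a list that depends only on $j$ and has at most $\exp(e^{s_1+4\delta n+2n^{3/4}})$ members. For large $n$, $\mu'$ is a component of $\mu$ of weight $n^{-3}$, and it is $(s_0+3\delta n)$-tame for $W_0$.

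Fix $\zeta'\in(0,\frac12]$ with $\varphi(\zeta')\le\gamma(\beta)\nu$. Since $\tau_j\ge\nu$, \eqref{eq:fano} gives $\KL(\mu'W_j\|\rho'\mathsf N_{\zeta'})\le\gamma(\beta)\tau_jn$ for large $n$. Recall that $W_j=W_0^{[\tau_j]}$. Lemma~\ref{lem:refine} therefore splits the PMFs $\mu'$ that share a pair $(j,\rho')$ into at most $\exp(e^{s_0+4\delta n})$ classes. Within a class, the outputs $\mu'W_Z$ are within total variation $\beta$ of each other. Let $\cF$ contain one output from every class. For large $n$,
\[
\log|\cF|\le\log J+e^{s_1+4\delta n+2n^{3/4}}+e^{s_0+4\delta n}\le e^{n(r_Z+(10+\log|\cX|)\delta)}.
\]
By the choice of $\delta$, this completes the proof.

\section{Summary and Concluding Remarks}\label{sec:summary}

The maximum-error ID capacity region of the two-receiver DM-BC was shown to equal the CR inner bound. The region is the same for all error probabilities that sum to less than one, and it jumps to a rectangle once the sum exceeds one. The converse describes the output of an arbitrary code by a superposition codebook whose layers are decodable, and it charges their rates to a single-letter inequality.

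The proof uses finite alphabets and gives no useful rate of convergence. The boundary case $\sum_i\lambda_i=1$, continuous alphabets and BCs with more than two receivers are not treated here.

\appendices

\section{Proofs of Lemmas~\ref{lem:scl}, \ref{lem:tame} and~\ref{lem:inner}}\label{app:short}

\textbf{Lemma~\ref{lem:scl}:} Let $\cA$ be the alphabet, $\tilde P=P\mathsf N_{1/n}$ and $\tilde P_v=P_v\mathsf N_{1/n}$. For $n\ge2$ we have $\tilde P\ge P/4$ and $\tilde P_v\ge P_v/4$. The function $f=\log(\tilde P_v/\tilde P)$ is Lipschitz in the Hamming metric with constant $b=2\log(n|\cA|)$. Moreover,
\[
\EE_{P_v}f\le\KL(P_v\|\tilde P)\le a+\log4,\qquad\log(P_v/\tilde P)\le f+\log4 .
\]
Apply \eqref{eq:T} to $P_v$ conditioned on $\{f\ge\EE_{P_v}f+u\}$. It shows that this event has probability at most $\exp(-u^2/(2nb^2K^2))$. Consequently, the event $\{P_v>e^{a+n^{2/3}}\tilde P\}$ has $P_v$-probability at most some $\epsilon_n'\to0$ that depends only on $n$, $K$ and $|\cA|$.

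The rest is the usual second-moment argument~\cite{HV93,Hayashi}. Let $P_v^\circ$ be $P_v$ with this event deleted, and let $\bar P^\circ$ be the corresponding mixture. Draw $V_1,\dots,V_N$ independently from the mixing PMF, where $N=\lceil e^{a+n^{3/4}}\rceil$. At each point, the variance of $\frac1N\sum_iP^\circ_{V_i}$ is at most $e^{a+n^{2/3}}\tilde P\bar P^\circ/N$. By the Cauchy-Schwarz inequality, its expected $\ell_1$-distance from $\bar P^\circ$ is at most $e^{(n^{2/3}-n^{3/4})/2}$. Restoring the deleted mass adds at most $2\epsilon_n'$. Some realization does at least as well as the expectation.

\textbf{Lemma~\ref{lem:tame}:} On the support of $\mu$ define
\[
\psi(\bx)=\sum_i\big[c(x_i)+\delta\big]-(1+\theta)\sum_\bo W^m(\bo|\bx)\log(\mu W)(\bo)-\theta\KL\big(W_Y^m(\cdot|\bx)\big\|\mu W_Y\big).
\]
For every $\rho\ll\mu$,
\[
\EE_\rho\psi=G(\rho)+(1+\theta)\KL(\rho W\|\mu W)-\theta\KL(\rho W_Y\|\mu W_Y).
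\]
Hence $\EE_\mu\psi=G(\mu)\le s$, and by data processing
\begin{equation}\label{eq:psi}
G(\rho)+(1+\theta)\KL(\rho W\|\mu W)\le\EE_\rho\psi+\theta\KL(\rho\|\mu).
\end{equation}
Let $w>0$ be the probability of $\{\psi\le s+\delta n\}$, and let $\mu^\circ$ be $\mu$ conditioned on this event. The left side of \eqref{eq:psi} is nonnegative, so $\EE_{\mu^\circ}\psi\ge-\theta\log\frac1w$. Thus $s\ge(1-w)(s+\delta n)-\theta$, which gives $w\ge(\delta n-\theta)/(s+\delta n)\ge w_0$ for large $n$.

Take $n$ so large that $\theta\log\frac1{w_0}\le\delta n$. For $\rho\ll\mu^\circ$, the right side of \eqref{eq:psi} is then at most $s+2\delta n+\theta\KL(\rho\|\mu^\circ)$. Taking $\rho=\mu^\circ$ bounds $G(\mu^\circ)$. Taking $\rho=Q_{\bX|U=u}$ and averaging gives \eqref{eq:tame}, because $G\ge0$ and $I_Q(U;\bO)\le\KL(Q_{\bO|U}\|\mu W|Q_U)$.

\textbf{Lemma~\ref{lem:inner}:} Choose a finite decomposition that maximizes $I(V;\bO)-(1-\frac1K)I(V;\bX)$. The maximum is attained, by Carath\'eodory's theorem and compactness. It is nonnegative, which gives $I(V;\bX|\bO)\le I(V;\bX)/K$.

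No further splitting of a $\mu_v$ of positive weight increases the objective. Given $\rho\ll\mu_v$ and small $\eta>0$, write $\mu_v=\eta\rho+(1-\eta)\rho'$. The label of this splitting has information $\eta\KL(\rho\|\mu_v)+O(\eta^2)$ about $\bX$, and at least $\eta\KL(\rho W\|\mu_vW)$ about $\bO$. Letting $\eta\to0$ shows that $\mu_v$ is $K$-contracting.

Now let $\mu$ be $K$-contracting, $P=\mu W$ and $D=\KL(Q\|P)<\infty$. Extend $Q$ to $Q(\bo)P(\bx|\bo)$, where $P(\bx|\bo)$ is the posterior under $\mu$, and let $\rho$ be the input marginal. The chain rule gives
\[
D=\KL(\rho\|\mu)+\KL(Q_{\bO|\bX}\|W^m|\rho).
\]
By \eqref{eq:marton} and Jensen's inequality, $\bar d(Q,\rho W)\le\sqrt{nD/2}$. By contraction, $\KL(\rho W\|P)\le(1-\frac1K)D$. Repeat the argument with $\rho W$ in place of $Q$. The iterates converge to $P$, so
\[
\bar d(Q,P)\le\sqrt{nD/2}\,\sum_{i\ge0}\big(1-\tfrac1K\big)^{i/2}\le K\sqrt{2nD}.
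\]

\section{Proof of Lemma~\ref{lem:refine}}\label{app:refine}

Choose $\alpha\in(0,\frac14]$ with $2\theta\alpha^2+(1+\theta)\varphi(2\alpha)\le\delta/4$, and an integer $t\ge\log|\cO|/(2\alpha^2)$. For an input PMF $\mu$ with output $P=\mu W$ and posterior $P(\bx|\bo)$, define on the support of $P$
\[
\mathsf R_\bx(\tilde\bo|\bo)=\prod_i\big[\alpha\mathbf 1\{\tilde o_i=o_i\}+(1-\alpha)W(\tilde o_i|x_i)\big],\qquad
\mathsf M(\bo,\tilde\bo)=\sum_\bx P(\bx|\bo)\mathsf R_\bx(\tilde\bo|\bo).
\]
The kernel $\mathsf M$ is reversible with respect to $P$. For a function $g$, let $g=\sum_{\mathcal I\subseteq[1:m]}g_{\bx,\mathcal I}$ be its orthogonal (Efron-Stein) decomposition under the product PMF $W^m(\cdot|\bx)$~\cite[Chapter 8]{ODonnell}. The kernel $\mathsf R_\bx$ multiplies $g_{\bx,\mathcal I}$ by $\alpha^{|\mathcal I|}$. Hence, in $L^2(P)$,
\begin{equation}\label{eq:ES}
\langle g,\mathsf Mg\rangle=\EE_\mu\sum_{\mathcal I}\alpha^{|\mathcal I|}\|g_{\bX,\mathcal I}\|^2,
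\end{equation}
where the norms on the right are taken under $W^m(\cdot|\bX)$. In particular, $\mathsf M$ is positive semidefinite. So is its compression $\mathsf M_\cA$ to the functions supported on a set $\cA$.

\begin{lemma}[Trace Bound]\label{lem:trace}
If $\mu$ is $s$-tame, $s\ge0$ and $b\in(0,1)$, there is a set $\cA$ with $P(\cA^c)\le b$ and
\[
\operatorname{tr}\mathsf M_\cA^t\le\Theta\triangleq b^{-(1+\theta)}e^{s+\delta n/4}.
\]
\end{lemma}

\begin{IEEEproof}
For weights $\omega(\bo)\in(0,1]$ on the support of $P$, let
\[
T(\omega)=\sum_{\bo_0,\dots,\bo_{t-1}}\prod_{i=0}^{t-1}\omega(\bo_i)\mathsf M(\bo_i,\bo_{i+1}),\qquad\bo_t=\bo_0.
\]
Choose $\omega$ to minimize $T(\omega)+t\Theta\,\EE_P\log(1/\omega)$. A minimizer exists because the second term diverges as any weight tends to zero. Write $T=T(\omega)$, and let $Q$ be the PMF on cycles $(\bO_0,\bX_0,\dots,\bO_{t-1},\bX_{t-1})$ given by
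\[
Q=\frac1T\prod_{i=0}^{t-1}\omega(\bo_i)P(\bx_i|\bo_i)\mathsf R_{\bx_i}(\bo_{i+1}|\bo_i).
\]
By cyclic symmetry all the $\bO_i$ have the same marginal $Q_0$, and $\omega(\bo)\,\partial T/\partial\omega(\bo)=tTQ_0(\bo)$. The optimality conditions are thus $TQ_0(\bo)\le\Theta P(\bo)$, with equality whenever $\omega(\bo)<1$. Let $\cA=\{\omega=1\}$. Then $\operatorname{tr}\mathsf M_\cA^t\le T\le\Theta$.

Suppose that $P(\cA^c)>b$. Then $T>b\Theta\ge1$ and $Q_0\le P/b$, so $d\triangleq\KL(Q_0\|P)\le\log\frac1b$. We derive a contradiction by using $U=\bO_0$ in \eqref{eq:tame}.

Let $\xi_i$ be the conditional divergence, under $Q$, of the PMF of $(\bX_i,\bO_{i+1})$ given $(\bO_0,\bX_0,\dots,\bO_i)$ from the kernel $P(\bx|\bO_i)\mathsf R_\bx(\tilde\bo|\bO_i)$. By the chain rule and $\omega\le1$,
\begin{equation}\label{eq:cost}
\sum_{i=0}^{t-1}\xi_i=H(U)-\log T+\sum_{i=0}^{t-1}\EE\log\omega(\bO_i)\le H(U)-\log T .
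\end{equation}
In particular, the average of the $\xi_i$ is at most $n\log|\cO|/t\le2\alpha^2n$.

Put $I_i=I(U;\bO_i)$, so that $\KL(Q_{\bO_i|U}\|P|Q_U)=I_i+d$ and $I_0=I_t=H(U)$. When started from $P$, the above kernel produces an input with PMF $\mu$ and a new output with PMF $P$. The chain rule, convexity and data processing therefore give
\begin{equation}\label{eq:steps}
I_{i+1}\le I_i+\xi_i,\qquad\KL(Q_{\bX_i|U}\|\mu|Q_U)\le I_i+d+\xi_i .
\end{equation}
Summing the first inequality from $i$ to $t-1$ and using \eqref{eq:cost} shows that $I_i\ge\log T$ for every $i$.

The product PMF $\mathsf R_\bx(\cdot|\bo)$ is within $\bar d$-distance $\alpha n$ of $W^m(\cdot|\bx)$. Apply \eqref{eq:marton} conditionally on $(\bO_0,\bX_0,\dots,\bO_i,\bX_i)$. This gives a sequence $\tilde\bO_i$ with conditional PMF $W^m(\cdot|\bX_i)$ and
\[
\EE\,d_H(\bO_{i+1},\tilde\bO_i)\le\alpha n+\sqrt{n\xi_i/2}.
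\]
The average of these distances over $i$ is at most $2\alpha n$. By \eqref{eq:fano}, applied with a uniformly chosen $i$, the average of $H(\bO_{i+1}|\tilde\bO_i)$ is at most $n\varphi(2\alpha)$. Tameness and \eqref{eq:steps} give
\[
(1+\theta)\big[I_{i+1}-H(\bO_{i+1}|\tilde\bO_i)\big]\le(1+\theta)I(U;\tilde\bO_i)\le s+\theta(I_i+d+\xi_i).
\]
Average over $i\in[0:t-1]$ and use $I_0=I_t$. We obtain
\[
\log T\le\frac1t\sum_{i=0}^{t-1}I_i\le s+\theta\log\frac1b+\frac{\delta n}4=\log(b\Theta),
\]
which contradicts $T>b\Theta$.
\end{IEEEproof}

We now prove Lemma~\ref{lem:refine}, with $\mathcal M$ nonempty. Set
\[
\beta_0=\frac{\beta'}5,\qquad\eta=\frac\delta{4t},\qquad\gamma(\beta')=\beta_0\min\Big\{\frac\delta{8(1+\theta)},\frac\eta{4\log(1/\alpha)}\Big\},
\]
and let $\Gamma=\exp\big((\gamma(\beta')\nu n+1)/\beta_0\big)$.

\textbf{A Dominating Mixture:} For $\mu\in\mathcal M$, let $\pi_\mu$ be the restriction of $\mu W^{[\nu]}$ to the set where it is at most $\Gamma\rho$. By \eqref{eq:plus} and Markov's inequality, $\pi_\mu$ has mass at least $1-\beta_0$. Select members of $\mathcal M$ one at a time, and let $F$ be the pointwise maximum of the selected $\pi_\mu$, starting from $F=0$. Select a new $\mu$ whenever $(\pi_\mu-F)^+$ has mass greater than $\beta_0$. Each selection adds more than $\beta_0$ to the mass of $F$, while $F\le\Gamma\rho$. The process thus ends with $\mu_1,\dots,\mu_k$, where $1\le k\le\Gamma/\beta_0$.

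Let $\bar\mu=\frac1k\sum_i\mu_i$. For every $\mu\in\mathcal M$, the measure $\min\{\pi_\mu,F\}$ has mass at least $1-2\beta_0$. Its density $h_\mu$ with respect to $\bar\mu W^{[\nu]}$ takes values in $[0,k]$.

The PMF $\bar\mu$ is $(s+(1+\theta)\log k)$-tame. To see this, take $Q_{U,\bX}$ with $Q_\bX\ll\bar\mu$, and draw a mixture index $A$ from its posterior given $\bX$ under $\bar\mu$. Then $I(U;\bO)\le\log k+I(U;\bO|A)$, and the chain rule gives $\KL(Q_{\bX|U,A}\|\mu_A|Q_{U,A})\le\KL(Q_{\bX|U}\|\bar\mu|Q_U)$. Now apply \eqref{eq:tame} for each value of $A$.

\textbf{A Low-Dimensional Subspace:} Apply Lemma~\ref{lem:trace} to $\bar\mu$, with $P=\bar\mu W$ and $b=\beta_0/k$. Let $\mathcal H$ be the span of the eigenvectors of $\mathsf M_\cA$ whose eigenvalues are at least $e^{-\eta n}$. Then
\[
\dim\mathcal H\le e^{\eta tn}\big(k^2/\beta_0\big)^{1+\theta}e^{s+\delta n/4}=O\big(e^{s+3\delta n/4}\big).
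\]

Let $\bX\sim\bar\mu$ have output $\bO$ under $W$. Let $\mathcal J$ be an independent random set that contains each coordinate independently with probability $\nu$. Then $\bO'=(\mathcal J,\bX_{\mathcal J},\bO_{\mathcal J^c})$ is the output of $W^{[\nu]}$. Moreover, $\bO$ is obtained from $\bO'$ by a channel that does not depend on the input PMF, namely by passing $\bX_{\mathcal J}$ through $W$.

Let $g$ be a unit vector of $L^2(P)$ that is supported on $\cA$ and orthogonal to $\mathcal H$. Put $\kappa=\nu/\log(1/\alpha)\le1$, so that $1-\nu\le\alpha^\kappa$. Then
\begin{align}
\EE\big(\EE[g(\bO)|\bO']\big)^2&\le\EE\big(\EE[g(\bO)|\mathcal J,\bX,\bO_{\mathcal J^c}]\big)^2
=\EE\sum_{\mathcal I}(1-\nu)^{|\mathcal I|}\|g_{\bX,\mathcal I}\|^2\nonumber\\
&\stackrel{(a)}\le\langle g,\mathsf Mg\rangle^\kappa\le e^{-\kappa\eta n},\label{eq:small}
\end{align}
where (a) follows from \eqref{eq:ES} and Jensen's inequality, since $\EE\sum_{\mathcal I}\|g_{\bX,\mathcal I}\|^2=1$.

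\textbf{The Partition:} For $\mu\in\mathcal M$ let $f_\mu=\mathbf 1_\cA\,\EE[h_\mu(\bO')|\bO]$, which takes values in $[0,k]$. The measure $f_\mu P$ lies below $\mu W$ and has mass at least $1-2\beta_0-kb$. Hence $\|\mu W-f_\mu P\|_1\le3\beta_0$. For $g$ as above, \eqref{eq:small} gives
\[
|\langle f_\mu,g\rangle|=\big|\EE\big[h_\mu(\bO')\,\EE[g(\bO)|\bO']\big]\big|\le ke^{-\kappa\eta n/2}=O\big(e^{-\kappa\eta n/4}\big).
\]
For large $n$, $f_\mu$ is thus within $\beta_0$, in $L^2(P)$, of the ball of radius $k$ in $\mathcal H$. That ball has a $\beta_0$-net with at most $(3k/\beta_0)^{\dim\mathcal H}\le\exp(e^{s+\delta n})$ points. Classify $\mu$ by the net point $f$ nearest to $f_\mu$. The $L^1(P)$ norm is at most the $L^2(P)$ norm, so $\|\mu W-fP\|_1\le5\beta_0$. Two outputs in one class are therefore within total variation $5\beta_0=\beta'$.

\section{Proofs of Proposition~\ref{prop:large} and Corollary~\ref{cor:gp}}\label{app:further}

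\textbf{Proposition~\ref{prop:large}:} Fixing one message leaves a single-receiver ID code for the other. Its rate is at most the Shannon capacity whenever its two errors sum to less than one~\cite{HV92}. This gives the outer bound.

For achievability we may assume that $C_Y,C_Z>0$. Choose $\pi\in(0,1)$ with $1-\pi<\lambda_1+\lambda_2$ and $\pi<\lambda_3+\lambda_4$. The encoder uses a capacity-achieving ID code for $Y$ with probability $\pi$, and one for $Z$ otherwise. It announces its choice in $o(n)$ channel uses. When $Y$ is not served, the encoder tells it to accept every message with probability $\lambda_2/(\lambda_1+\lambda_2)$, and to reject every message otherwise. The errors of $Y$ are at most $(1-\pi)\lambda_i/(\lambda_1+\lambda_2)+o(1)<\lambda_i$, for $i=1,2$. Receiver $Z$ is treated in the same way.

\textbf{Corollary~\ref{cor:gp}:} Apply~\cite[Theorem 1]{Bunin} with a constant eavesdropper output, a constant inner layer and message rate zero. It states that if $I(U;Z)\ge I(U;S)$, the encoder and the receiver can agree, with vanishing error, on a key of any rate below $I(U;Z)$ whose PMF tends to uniform in total variation. Use this key as the seed in the direct part of Section~\ref{sec:proof1}. The hash value can be sent in $o(n)$ channel uses because the transmission capacity is positive. Hence $C^*$ is achievable.

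For the converse, consider the BC with input $(S,X)$ and outputs $Y=S$ and $Z$. Let $r_Z=C^*+\epsilon$. If $p_S=W_S$ and $r_Y=H(W_S)$, the second inequality in \eqref{eq:hyp} reads $I(U;Z)\ge I(U;S)$, so \eqref{eq:hyp} has no solution. By compactness there is $\eta>0$ for which the hypothesis of Theorem~\ref{thm:cover} holds with $r_Y=H(W_S)-\eta$ and $\cK=\{p:\|p_S-W_S\|_\TV\le\eta\}$.

Take $\beta<(1-\lambda_1-\lambda_2)/3$, and split the PMF of $(\mathbf S,\bX)$ under each message as in Section~\ref{sec:proof1}. Each normalized restriction $\mu$ that arises there is a component of weight $w_1=\beta(n+1)^{-|\mathcal S||\cX|}$. Its state marginal is therefore at most $W_S^n/w_1$. If $p$ is its type, it follows that
\[
n\KL(p_S\|W_S)\le\log\frac1{w_1},\qquad H_\mu(\mathbf S)\ge nH(p_S)-\log\frac1{w_1}.
\]
For large $n$ we thus have $p\in\cK$ and $H_\mu(\mathbf S)\ge nr_Y$, so all pieces can be taken to be $Z$-pieces. Two messages with the same $Z$-signature would have outputs within total variation $3\beta<1-\lambda_1-\lambda_2$, which is impossible. The number of messages is therefore at most $\exp(e^{n(C^*+3\epsilon)})$, and $\epsilon>0$ is arbitrary.

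\end{document}
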